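# Area, convergence and iteration laws for the Newton–Raphson basins in the restricted three-body problem with modified Newtonian gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Newton–Raphson basins of the Lagrange points in the equal-mass restricted three-body problem whose second primary has potential $1/r^p$. Computations for $0.01\le p\le10$ have suggested that only the basin of $L_1$ is unbounded. We prove this for all $p\ge0.01$, and for all smaller $p$ outside a discrete set. We also show that it fails along a sequence $p\to0$, where the basins of $L_4$ and $L_5$ have infinite area. Away from explicit resonances, the basins of $L_2$, $L_4$ and $L_5$ have area of exact order $\log^2(1/p)$. The limiting iteration near the second primary is proved to converge almost everywhere. In a region with compact complement, it follows that the proportion of non-converging points vanishes as $p\to0$. There we also obtain asymptotic formulae for the share of each basin and for the number of iterations.

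**Keywords:** Three-body problem · Newton–Raphson method · Basins of attraction · Almost everywhere convergence

## 1 Introduction

Libration points are usually located by the Newton–Raphson method, and the outcome depends on the initial guess in a complicated way. The resulting basins have been mapped numerically for Hill's problem [6], for the restricted problem with oblateness and radiation [13], and for pseudo-Newtonian primaries [14], among many other models.

The closest work is that of Zotos [15], who gave the second primary the potential $1/r^p$. From grids of initial conditions with $0.01\le p\le10$ he concluded that the basin of $L_1$ reaches infinity, while the other four have finite area. He found no non-converging points, and he observed that the iteration slows down at both ends of the range. These conclusions are numerical.

Rigorous global results are scarce for real planar Newton maps. Barna's theorem gives almost everywhere convergence for real-rooted polynomials in one variable, and De Leo [5] conjectured a planar analogue. Sète and Zur [11] treated harmonic mappings and constructed starting points that converge to zeros near poles. Harmonic mappings include the Chang–Refsdal lens equation [1], which will appear below as the weak-gravity limit. We know of no earlier proof of almost everywhere convergence for it.

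Here we prove the finite-area statement of [15], show where it breaks down, and derive the asymptotic laws for weak gravity. The main new ingredient is an explicit density that the limiting Newton map expands by a factor of at least two. The use of densities to prove almost global convergence is due to Rantzer [10]; see [8, 12] for discrete time.

Section 2 sets up the model and Section 3 treats its equilibria. Section 4 contains the theorems on the basins and their proofs. Section 5 collects the conclusions and the questions left open.

## 2 The mathematical model

As in [15], the masses are equal. We move the origin to the second primary. The primaries and the center of mass are then
$$P_1=(-1,0),\qquad P_2=(0,0),\qquad P_0=(-\tfrac12,0).$$
For $z=(x,y)$ put $r=|z|$, $r_1=|z-P_1|$ and $e=z/r$. Twice the effective potential is
$$U=V+r^{-p},\qquad V=r_1^{-1}+|z-P_0|^2 .$$
Near the origin,
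$$V=\tfrac54+2x^2+\tfrac12y^2-x^3+\tfrac32xy^2+O(r^4). \tag{1}$$
We write
$$M=\operatorname{diag}(4,1),\qquad \varepsilon=p^{1/(p+2)},\qquad \ell=\log\frac1\varepsilon,\qquad \lambda=p\,r^{-p-2}=(\varepsilon/r)^{p+2}.$$
Thus $\ell\sim\frac12\log(1/p)$ as $p\to0$.

We identify $\mathbb R^2$ with $\mathbb C$, so a factor $1+o(1)$ may be complex. The area of a set $K$ is $|K|$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

## 3 The equilibrium points

**Lemma 1.** *For every $p>0$ there are exactly five equilibria, all nondegenerate. At the collinear ones $U_{yy}<0$.*

*Proof.* We have $\nabla U=(1-r_1^{-3})(z-P_1)+(1-\lambda)z$. Off the axis this vanishes exactly when $r_1=1$ and $r=\varepsilon$. Since $\varepsilon<2$, there are two such points, $L_4$ (with $y>0$) and $L_5$. Their Hessian $3(z-P_1)(z-P_1)^T+(p+2)ee^T$ is positive definite.

On the axis $U_{xx}=2+2r_1^{-3}+(p+1)\lambda>0$. Hence $U_x$ increases from $-\infty$ to $\infty$ on each of $(-\infty,-1)$, $(-1,0)$ and $(0,\infty)$. Its zeros there are $L_3$, $L_1$ and $L_2$, respectively. Since $U_x(-2,0)<0$, we have $r_1<1$ at $L_3$. At each zero $U_{yy}=(r_1^{-3}-1)/x$, which is negative in all three cases. ∎

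Put $z=\varepsilon Z$ with $Z=(X,Y)$. As $p\to0$,
$$\varepsilon^{-1}\nabla U(\varepsilon Z)\longrightarrow F(Z)=MZ-\frac{Z}{|Z|^2}, \tag{2}$$
with all derivatives, locally uniformly for $Z\neq0$. The zeros of $F$ are $(-\frac12,0)$, $(\frac12,0)$, $(0,1)$ and $(0,-1)$. They are nondegenerate, so they are the limits of $L_j/\varepsilon$ for $j=1,2,4,5$.

## 4 The Newton–Raphson basins of attraction

The Newton map $N_p(z)=z-U''(z)^{-1}\nabla U(z)$ can be written as
$$N_p(z)=\big[V''+\lambda\big((p+2)ee^T-I\big)\big]^{-1}\big[V''z-\nabla V+(p+2)\lambda z\big]. \tag{3}$$
For $p=0$ it is the Newton map $N_0$ of $V$. The basin $B_j$ is the open set of points whose orbit is defined forever and tends to $L_j$. All points outside the five basins are called non-converging.

Expanding (3) at infinity gives, uniformly for bounded $p\ge0$,
$$N_p(z)-P_0=\tfrac12\big(3r^{-2}+p(p+2)r^{-p-1}\big)\big(e+O(1/r)\big). \tag{4}$$
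Distant points therefore follow the orbit of $P_0$.

On the segment $-1<x<0$, $y=0$, we have $r_1=1+x$ and $r=-x$. There we set
$$\varphi(x)=U_x=2x+1-r_1^{-2}+\lambda r,\qquad \psi(x)=U_{yy}=2-r_1^{-3}-\lambda .$$
Define $c_k=c_k(p)$ by $c_0=-\frac12$ and $c_{k+1}=c_k-\varphi(c_k)/\varphi'(c_k)$. The orbit of $P_0$ is $(c_k,0)$ as long as $\psi(c_k)\ne0$.

**Theorem 1.** *There is a set $E\subset(0,0.01)$, with no positive accumulation point, such that for every positive $p\notin E$ the complement of $B_1$ is bounded. In particular $B_2,\dots,B_5$ then have finite area.*

*Proof.* The scalar iteration preserves $(-1,0)$ provided that
$$r\varphi'+\varphi=\frac{r^2(r_1+2)}{r_1^3}+(p+2)\lambda r,\qquad
r_1\varphi'-\varphi=1+\frac3{r_1^2}+\lambda\big((p+2)r_1-1\big)$$
are both positive. Only the second needs comment, and only when $(p+2)r_1<1$. In that case Bernoulli's inequality $r^{p+2}\ge1-(p+2)r_1$ bounds its last term below by $-p$, while $3r_1^{-2}>p$.

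The function $\varphi$ is increasing, and so is $\varphi''=-6r_1^{-4}+(p+1)(p+2)\lambda/r$. Hence $\varphi$ is convex to the right of its zero or concave to the left of it. On such a side the iteration converges monotonically. From the other side it moves toward the zero until it converges or crosses over. Thus $c_k\to x(L_1)$. The convergence is locally uniform in $p>0$, because $L_1$ is nondegenerate.

Let $E$ be the set of $p>0$ with $\psi(c_k)=0$ for some $k$. If $p\notin E$, then $P_0$ lies in the open set $B_1$, and (4) gives the assertion.

Since $r_1^{-3}\ge1+3r+6r^2$, we have
$$r^2\psi\le r^2(1-3r-6r^2)-p .$$
The polynomial takes its maximum over $r>0$ in $(0.156,0.157)$, where it is less than $0.0096$. So $\psi<0$ on the whole segment when $p\ge0.01$.

Each function $p\mapsto\psi(c_k(p))$ is therefore analytic on $(0,\infty)$ and not identically zero. By Lemma 1, only finitely many of these functions can vanish on a given compact interval. Hence $E$ meets that interval in a finite set. ∎

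### 4.1 Weaker gravity ($p\to0$)

For small $p$, the orbits that we study pass through three stages. They approach $P_2$ quadratically, as they would under $N_0$. They land much closer to $P_2$ than the equilibria are, and move out again by repeated doubling. At distance of order $\varepsilon$ they follow the Newton map $H$ of the field (2). We treat these stages in reverse order.

**Theorem 2.** *Let $M=\operatorname{diag}(\alpha,\beta)$ with any $\alpha>\beta>0$. For almost every starting point, the Newton iteration for $F(Z)=MZ-Z/|Z|^2$ is defined forever and converges to one of the four zeros of $F$.*

*Proof.* In this proof $\lambda=|Z|^{-2}$, $e=Z/|Z|$, $Z'=H(Z)$ and $J=\det DF(Z)$.

*Step 1: an expanded density.* We have $DF=M-\lambda I+2\lambda ee^T$ and $DF(Z)Z'=2\lambda Z$. Therefore
$$Z'=\frac{2\lambda}{J}\big((\beta-\lambda)X,\ (\alpha-\lambda)Y\big). \tag{5}$$
In complex notation the Newton equation is
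$$MZ'-\frac2{\bar Z}+\frac{\bar Z'}{\bar Z^2}=0. \tag{6}$$
It is quadratic in $1/\bar Z$, so every point has at most two preimages. Substituting (6) in $F(Z')=MZ'-1/\bar Z'$, and separately differentiating (6), we obtain
$$|F(Z')|=\frac{|Z'-Z|^2}{|Z'|\,|Z|^2},\qquad |\det DH(Z)|=\frac{4|Z'-Z|^2}{|J|\,|Z|^6}. \tag{7}$$
In particular, preimages of null sets are null. Almost every orbit is thus defined forever and avoids the axes.

Define
$$h(Z)=\frac1{|XY|\,|F(Z)|}.$$
With $\Pi=(\alpha-\lambda)(\beta-\lambda)$, equation (5) gives $X'Y'=4\lambda^2\Pi XY/J^2$ and $Z'\cdot F(Z)=2\Pi/J$. Together with (7), this yields
$$\Gamma(Z):=\frac{h(Z')\,|\det DH(Z)|}{2h(Z)}=\frac{|J|\,|Z'|\,|F(Z)|}{2|\Pi|}=\frac{|Z'|\,|F(Z)|}{|Z'\cdot F(Z)|}\ \ge\ 1. \tag{8}$$
Equality requires $Z'$ to be parallel to $F(Z)$. Off the axes this happens only on the circle $\lambda=(\alpha+\beta)/2$. Hence $\Gamma>1$ almost everywhere.

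*Step 2: the directions approach the axes.* Fix $\delta>0$. Let $f_0$ be the indicator of $\{|XY|\ge\delta|Z|^2\}$, and put $f_n=f_0\circ H^n$. On that set $h$ is $O(|Z|^{-1})$ at zero, $O(|Z|^{-3})$ at infinity, and locally bounded elsewhere. So $\int f_0h<\infty$.

Because there are at most two preimages, the change of variables formula gives $\int f_{n+1}\Gamma h\le\int f_nh$. Telescoping,
$$\int\Big(\sum_{n\ge1}f_n\Big)(\Gamma-1)\,h\ \le\ \int f_0h<\infty .$$
Almost every orbit therefore visits the set only finitely often. Taking $\delta=1/3,1/4,\dots$ shows that $e_xe_y\to0$ along almost every orbit.

*Step 3: these orbits converge.* Every late iterate is nearly horizontal or nearly vertical. The scalar product of $DF(Z)Z'=2\lambda Z$ with $e$ gives
$$\sqrt{\lambda'}=\frac{(\alpha+\lambda)e_xe_x'+(\beta+\lambda)e_ye_y'}{2\sqrt\lambda}. \tag{9}$$
By (5), each step multiplies the slope by $(\alpha-\lambda)/(\beta-\lambda)$. With $o(1)$ referring to late times, we get three facts.

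- A horizontal-to-horizontal step has $\lambda'\ge\alpha-o(1)$, by (9).
- A vertical-to-horizontal step needs $\lambda=\alpha+o(1)$. Then (9) gives $\lambda'=o(1)$.
- A horizontal-to-vertical step needs $\lambda=\beta+o(1)$.

By the first two facts, $\lambda$ stays away from $\beta$ at all late horizontal iterates. The third kind of step therefore occurs only finitely often, and the type is eventually constant.

The right side of (9) is positive, so the direction tends to a single half-axis. Moreover $t=\sqrt\lambda$ satisfies
$$t'=\tfrac12(t+\gamma/t)(1+o(1)),$$
with $\gamma=\alpha$ in the horizontal case and $\gamma=\beta$ in the vertical case. This gives $\liminf t\ge\sqrt\gamma$. Then $t'\le\frac12(t+\sqrt\gamma)(1+o(1))$, so $t\to\sqrt\gamma$. The orbit converges to a zero of $F$. ∎

We return to $M=\operatorname{diag}(4,1)$. Let $\mathcal B_j$, $j=1,2,4,5$, be the basins of $H$. For $z\in B_j$, let $\nu_p(z)$ be the number of iterations needed to come within $\varepsilon/10$ of $L_j$. Put $\nu_p=\infty$ at non-converging points. By (2) and nondegeneracy, for each compact $K\subset\mathcal B_j$ and all small $p$,
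$$\varepsilon K\subset B_j,\qquad \nu_p=O(1)\ \text{ on }\varepsilon K. \tag{10}$$

By (5), $H$ extends analytically to the origin, with $H(0)=0$ and $DH(0)=2I$. Poincaré's linearization theorem gives a local diffeomorphism $\Lambda(Z)=\lim H^m(2^{-m}Z)$, tangent to the identity, with $\Lambda(2Z)=H(\Lambda(Z))$.

Let $\mathbb T$ be the torus obtained from $\mathbb C\setminus\{0\}$ by identifying $Z$ with $2Z$, and write $[Z]$ for the class of $Z$. Put
$$T_j=\{[Z]:\ Z\text{ small},\ \Lambda(Z)\in\mathcal B_j\}.$$
These four sets are open and disjoint. By Theorem 2, their union has full measure.

On the axes $H$ acts by $X\mapsto2X/(1+4X^2)$ and $Y\mapsto2Y/(1+Y^2)$. It is undefined only at $|X|=1$ and $|Y|=\frac12$. Consequently:

- $T_1$ contains all negative real classes, and $T_2$ contains all positive real classes;
- $T_4$ contains all positive imaginary classes except one, and $T_5$ is its mirror image.

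**Lemma 2.** *Let $T\subset T_j$ be compact. There is $\rho>0$ with the following property for all small $p$. If $[Z]\in T$ and $\varepsilon\le|Z|\le\rho$, then $\varepsilon Z\in B_j$ and $\nu_p(\varepsilon Z)=\log_2(1/|Z|)+O(1)$.*

*Proof.* The set $T$ is compact and $\Lambda$ is tangent to the identity. So there is $\delta>0$ such that $Z(1+\omega)\in\mathcal B_j$ for all small $Z$ with $[Z]\in T$ and all $|\omega|\le\delta$.

Divide both brackets in (3) by $\lambda$. For small $Z$ this gives
$$\varepsilon^{-1}N_p(\varepsilon Z)=2Z\big(1+O(p)+O(|Z|^2)\big).$$
Choose $m$ with $\rho/2<2^m|Z|\le\rho$; then $m=O(\ell)$. After $m$ steps the rescaled iterate is $2^mZ(1+O(p\ell)+O(\rho^2))$. If $\rho$ and then $p$ are small, it lies in a fixed compact subset of $\mathcal B_j$. The orbit has not yet come within $\varepsilon/10$ of $L_j$, and (10) finishes the proof. ∎

We now turn to the first stage. Let $\mathcal W$ be the set of points whose $N_0$-orbit tends to $P_2$ without reaching it. Use the linear coordinate
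$$\zeta=Az=u+iv,\qquad u=-\frac{3x}4,\qquad v=\frac{3y}{4\sqrt2}.$$
By (1), $N_0$ takes the form $Q+O(|\zeta|^3)$ in this coordinate, where
$$Q(u,v)=(u^2-v^2,\,-4uv).$$
Since $|Q(\zeta)|\asymp|\zeta|^2$, the set $\mathcal W$ is open and contains a punctured neighborhood of $P_2$.

For $p=0$ the function $\varphi$ is increasing and concave, with $\varphi(0)=0$. So $c_k(0)$ increases to $0$. The corresponding values of $r_1$ are $\frac12,\frac{13}{18},0.92\ldots$, and they skip the only zero $r_1=2^{-1/3}$ of $\psi$. Hence $P_0\in\mathcal W$, and by (4) *the complement of $\mathcal W$ is compact*.

The map $N_0$ is a local diffeomorphism on $\mathcal W$. Indeed, let $w=(V'')^{-1}\nabla V$ have radial and tangential components $w_1,w_2$ relative to $P_1$. Then $DN_0=(V'')^{-1}V'''[w]$, and $\det V'''[w]=-9r_1^{-8}(2w_1^2+w_2^2)\ne0$.

The next lemma adapts the constructions of Böttcher coordinates and Green functions from complex dynamics [3, 7].

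**Lemma 3.**

(a) *On a punctured neighborhood of $0$ there is a $C^1$ local diffeomorphism $\Phi(\zeta)=\zeta(1+O(|\zeta|))$ with $\Phi\circ A\circ N_0=Q\circ\Phi\circ A$. It preserves the positive real axis. In the coordinate $\log\zeta$, the Lipschitz constant of $Q^m$ is $O(4^m)$.*

(b) *There is a continuous function $G>0$ on $\mathcal W$, whose level sets have zero area, such that $\log|N_0^n(z)|=-2^nG(z)+O(1)$ locally uniformly.*

(c) *There is a probability measure $\sigma^+$ on $\mathbb T$ such that $[N_0^n(z)]$ converges in law to $\sigma^+$ whenever $z$ has an absolutely continuous law on $\mathcal W$. It has positive density and is invariant under multiplication by positive reals.*

*Proof.* (a) Write $\log\zeta=-s+i\theta$. Then $Q$ lifts to the diffeomorphism $(s,\theta)\mapsto(2s+a(\theta),\vartheta(\theta))$ of $\mathbb R^2$, where
$$a(\theta)=-\tfrac12\log(1+3\sin^22\theta),\qquad \vartheta(0)=0,\qquad \vartheta'(\theta)=-\frac4{1+3\sin^22\theta}.$$
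The triangular form gives the Lipschitz bound. The first and second derivatives of $Q^{\pm n}$ are $O(C^n)$ for some constant $C$.

In these coordinates $N_0=Q+O(\exp(-s))$ in $C^1$. For large $s$, its iterates satisfy $s_n\ge(3/2)^ns$. Consecutive terms of the sequence $Q^{-n}\circ N_0^n$ therefore differ in $C^1$ by $O\big(C^n\exp(-(3/2)^ns)\big)$, after enlarging $C$. The limit is $\mathrm{id}+O(\exp(-s))$ in $C^1$. It commutes with $\theta\mapsto\theta+2\pi$ and preserves $\theta=0$, so it defines $\Phi$.

(b) Given a compact subset of $\mathcal W$, fix $k$ so that $\Psi=\Phi\circ A\circ N_0^k$ is defined near it. The map $\Psi$ is a local diffeomorphism, and
$$AN_0^n(z)=Q^{n-k}(\Psi(z))\,(1+o(1))\qquad(n\to\infty). \tag{11}$$
Along a $Q$-orbit,
$$s_m=2^m\Big(s+\sum_{i\ge0}2^{-i-1}a(\theta_i)\Big)+O(1).$$
The bracket equals $2^kG$. It is $s$ plus a bounded continuous function of $\theta$, which proves (b).

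(c) By (11), it is enough to treat $Q$-orbits for which $(s,\theta)$ has a density.

We have $\cot\theta_{m+1}=-f(\cot\theta_m)$, where $f(t)=(t-1/t)/4$ is odd. The function $f$ preserves the upper half-plane and its boundary. It therefore maps the Cauchy law with complex parameter $\omega$ to the one with parameter $f(\omega)$ [9]. By the Schwarz lemma, $f^m(\omega)\to i/\sqrt3$. Cauchy densities span a dense subspace of $L^1(\mathbb R)$. Hence $\cot\theta_m$ converges in law to the centered Cauchy law of scale $1/\sqrt3$.

The map $\cot\theta_m\mapsto\theta_{m+1}$ is a diffeomorphism from the projective line onto the circle. So $\theta_m$ has a limit law with positive density.

Finally, $s_m-2^ms$ and $\theta_m$ depend only on $\theta$. Integrate first in $s$ and apply the Riemann–Lebesgue lemma. For every bounded $g$ and every integer $l\ne0$, the mean of $g(\theta_m)\exp(2\pi ils_m/\log2)$ tends to zero. Thus $s_m\bmod\log2$ becomes uniform and independent of $\theta_m$. Applying $A^{-1}$ gives $\sigma^+$. ∎

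For $z\in\mathcal W$, let $n=n_p(z)$ be the integer for which
$$\tau_p(z):=\frac{2^nG(z)}{\ell}\in\big[\tfrac23,\tfrac43\big).$$
Then $|N_0^n(z)|\asymp\varepsilon^{\tau_p(z)}$. The phase $\tau_p(z)$ is periodic in $\log_2\ell$ with period one. We call its values $\frac23$, $1$ and $\frac43$ *resonant*.

Put $S(z)=2M^{-1}z/|z|^2$. This map preserves each half-axis and induces a diffeomorphism of $\mathbb T$.

**Lemma 4.** *Fix $\eta>0$, and write $z_i=N_0^i(z)$, $n=n_p(z)$ and $\tau=\tau_p(z)$. The following hold as $p\to0$, uniformly on compact subsets of $\mathcal W$.*

(a) *If $\tau\le\frac43-\eta$, then $N_p^i(z)=z_i(1+o(1))$ for all $i\le n$.*

(b) *If $\frac23+\eta\le\tau\le1-\eta$, then $N_p^{n+1}(z)=\varepsilon^2S(z_n)(1+o(1))$.*

*Proof.* For small $r$ and $\lambda$, equation (3) gives
$$N_p(z)=N_0(z)+2\lambda M^{-1}z+O\big(\lambda r(r+\lambda+p)\big). \tag{12}$$
Here $|N_0(z)|\asymp r^2$, and $\lambda=(\varepsilon/r)^2(1+o(1))$ for $\varepsilon\le r\le1$.

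A bounded number of initial steps brings the orbit near $P_2$, with error $O(p)$. For $i<n$, the modulus $|z_i|$ is at least a constant times $\varepsilon^{2/3-\eta/2}$. So each further step adds a relative error $O(\lambda/r)=O(\varepsilon^{3\eta/2})$. Near $P_2$ the map $N_0$ is Lipschitz in logarithmic coordinates, and $n=\log_2\ell+O(1)$. By induction, the accumulated relative error is at most $\ell^{O(1)}\varepsilon^{3\eta/2}$, which tends to zero. This proves (a).

In case (b) we have $\lambda\to0$ and $r^2=o(\lambda r)$ at step $n$. The second term of (12) then dominates. ∎

Away from resonance, the orbit thus arrives at $\varepsilon Z_p(1+o(1))$, where
$$Z_p=\begin{cases}z_n/\varepsilon,&\tau>1,\\ \varepsilon S(z_n),&\tau<1,\end{cases}\qquad |Z_p|\asymp\varepsilon^{|\tau-1|}. \tag{13}$$
Let $\sigma^-=S_*\sigma^+$ and $d_j^\pm=\sigma^\pm(T_j)$. These constants are positive. By Theorem 2, $d_1^\pm+d_2^\pm+d_4^\pm+d_5^\pm=1$.

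**Theorem 3.** *Let $K\subset\mathcal W$ be measurable with finite area, and let $p\to0$.*

(a) *For $j=1,2,4,5$,*
$$|K\cap B_j|=d_j^-\,|K\cap\{\tau_p<1\}|+d_j^+\,|K\cap\{\tau_p>1\}|+o(1).$$
*In particular, the area of the non-converging points of $K$ tends to zero.*

(b) *In measure on $K$,*
$$\frac{\nu_p(z)}{\log_2(1/p)}-\frac{|\tau_p(z)-1|}2\longrightarrow0 .$$

*Proof.* It suffices to consider sequences $p\to0$ along which $\log_2\ell$ converges modulo one. The level sets of $G$ are null. After discarding an arbitrarily small area, we can therefore split $K$ into finitely many compact pieces of positive area with two properties. For small $p$ in the sequence, $n_p$ is constant on each piece. Also, $\tau_p$ stays there in a compact subinterval of $(\frac23,1)$ or of $(1,\frac43)$.

Take $z$ uniformly distributed on one piece. By Lemma 3(c), $[Z_p]$ converges in law to $\sigma^-$ or to $\sigma^+$, respectively. The factors $\varepsilon^{\pm1}$ in (13) do not matter, since they act through a compact group of translations that preserves $\sigma^\pm$.

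Apply Lemma 2 to compact subsets whose interiors exhaust $T_j$. The lower limit of the fraction of the piece that lies in $B_j$ is then at least $d_j^\pm$. These four bounds add up to one, so each is a limit. This proves (a).

Outside a set of arbitrarily small area, Lemma 2 and (13) also give
$$\nu_p=n_p+|\tau_p-1|\,\ell/\log2+O(1).$$
Since $n_p=O(\log\ell)$, part (b) follows. ∎

The total areas are governed by the phase of the center of mass.

**Theorem 4.**

(a) *Fix $\eta>0$, and let $p\to0$ with $\tau_p(P_0)$ at distance at least $\eta$ from $\{\frac23,1,\frac43\}$. Then the complement of $B_1$ lies in a disc of radius $O(\log(1/p))$, and*
$$|B_2|\asymp|B_4|=|B_5|\asymp\log^2(1/p).$$
*The constants depend only on $\eta$.*

(b) *There are exponents $p_k\to0$, with $\tau_{p_k}(P_0)\to1$, for which each of $B_4$ and $B_5$ contains all distant points of some open sector. Both basins then have infinite area.*

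*Proof of (a).* Define $\Psi$ near $P_0$ as in (11), and put $m=n_p(P_0)-k$. Then $4^m\asymp\ell^2$, and $u_*=\Psi(P_0)$ is real and positive. By (4), uniformly for $|w|$ bounded below,
$$\ell^2\big(\Psi(N_p(\ell w))-u_*\big)\longrightarrow\tfrac32\,D\Psi(P_0)\,\frac{w}{|w|^3}. \tag{14}$$
The limit is a diffeomorphism of the punctured plane. We apply (11), (13) and Lemma 2 to the point $N_p(\ell w)$, which is close to $P_0$.

*Upper bound.* Let $|w|\ge R$. By (14) and Lemma 3(a), the argument of $Q^m\Psi(N_p(\ell w))$ is $O(R^{-2})+o(1)$. So $Z_p$ makes an angle of the same size with the negative real axis. The open set $T_1$ contains the compact circle of negative real classes. For a large fixed $R$ and all small $p$, it follows that $\ell w\in B_1$.

*Lower bounds.* Suppose that we can find $\zeta$ with $|\zeta-u_*|\asymp4^{-m}$ for which (13), evaluated at $z_n=A^{-1}Q^m(\zeta)$, gives a class in a fixed compact subset of $T_j$. By Lemma 3(a), the same holds on a disc of radius $\delta4^{-m}$ about $\zeta$, for a small fixed $\delta$ and a slightly larger compact subset. By (14), a disc of values $w$, with radius bounded below, is mapped into that disc. Then $B_j$ contains a disc of radius $\asymp\ell$, as required. It remains to find $\zeta$.

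In terms of $q=v^2/u^2$, the map $Q$ reads
$$q'=\frac{16q}{(1-q)^2},\qquad u'=u^2(1-q).$$
Construct two backward orbits with $q_0=1$, $q_1=9\pm4\sqrt5$, and $q_i\in(0,1)$ for $i\ge2$. For $i\geq1$ we have $q_{i+1}=q_i(1-q_{i+1})^2/16\le q_i/16$. It follows that $q_i\asymp16^{-i}$.

Take $\zeta=u_*(1+i\sqrt{q_{m-2}})$. Then $Q^{m-1}(\zeta)$ lies on the $v$-axis, and $Q^m(\zeta)$ lies on the negative $u$-axis. So $Z_p$ is real and positive, which settles $j=2$.

Next take $\zeta=u_*(1\pm i\sqrt{q_{m-1}})$, with the sign chosen so that $Q^m(\zeta)$ lies on the positive $v$-axis. We must avoid the one exceptional class on this half-axis. We have
$$|Q^m(\zeta)|=4u_*^{2^m}D^2,\qquad D=\prod_{i=1}^{m-1}|1-q_i|^{2^{i-1}} .$$
We estimate $D$ for both backward orbits, using $\prod(1-x_i)\ge1-\sum x_i$.

- If $q_1=9-4\sqrt5$, then $0.93<1-\frac87q_1\le D\le1-q_1<0.945$.
- If $q_1=9+4\sqrt5$, then $16.94<q_1-1<16.95$ and $0.4<q_2<0.402$. Also $\sum_{i\ge3}2^{i-1}q_i\le\frac27q_2<0.115$. Hence $5.36<D<6.11$.

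The ratio of the two moduli lies between $32.1$ and $44$, so it stays away from the powers of two. On this axis $S$ merely inverts ratios. The two classes $[Z_p]$ are therefore uniformly separated, and at least one of them is uniformly far from the exceptional class. This settles $j=4$. Reflection gives $j=5$.

*Proof of (b).* For large $k$, let $\varepsilon$ range over $[\frac12|c_k(0)|,\,2|c_k(0)|]$. Then $n_p(P_0)=k$ and $\tau_p(P_0)\to1$. Lemma 4(a) gives $c_i(p)=c_i(0)(1+o(1))$ for $i\le k$. Hence
$$\psi(c_k)=1-\big(\varepsilon/c_k(0)\big)^2+o(1)$$
changes sign on this range. Let $p_k$ be a zero, and take $p=p_k$ from now on. As $k\to\infty$,
$$c_k\sim-\varepsilon,\quad \varphi(c_k)\sim-3\varepsilon,\quad \varphi'(c_k)\to5,\quad \psi'(c_k)\sim-2/\varepsilon,\quad c_{k+1}\sim-\tfrac25\varepsilon .$$

On the segment,
$$DN_p=\frac{\varphi}{\varphi'}\operatorname{diag}\Big(\frac{\varphi''}{\varphi'},\frac{\psi'}{\psi}\Big).$$
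For $p=0$ we have $\varphi\le-4r$, $\varphi''\le-6$ and $\psi'\ge3$, and the values $\psi(c_i)$ are bounded away from zero. At $c_i$ with $i<k$ we have $\lambda/r=O(\sqrt\varepsilon)$, so these four quantities remain nonzero for $p=p_k$. Thus $DN_p^k(P_0)$ is diagonal and invertible.

The point $(c_k,0)$ is a focal point in the sense of [2]. At $(c_k+t\xi_1,t\xi_2)$, as $t\to0$,
$$U_y=O(t^2),\qquad U_{xy}=t\xi_2\psi'(c_k)+O(t^2),\qquad U_{yy}=t\xi_1\psi'(c_k)+O(t^2).$$
If $\xi_1\ne0$, the Newton image therefore tends to
$$\Big(c_{k+1},\ \frac{\xi_2}{\xi_1}\,\frac{\varphi(c_k)}{\varphi'(c_k)}\Big).$$
Combining this with (4), we obtain a constant $\kappa\ne0$ such that
$$N_p^{k+2}(R\cos\theta,R\sin\theta)\longrightarrow(c_{k+1},\kappa\tan\theta)\qquad(R\to\infty), \tag{15}$$
locally uniformly where $\cos\theta\ne0$.

By (5), $H$ maps $(-\frac25,\frac{\sqrt{21}}5)$ to $(0,\frac5{\sqrt{21}})$. The next iterate has $\frac12<Y<1$, and the orbit then increases to $(0,1)$. By (10), the point $(c_{k+1},\varepsilon\sqrt{21}/5)$ lies in the open set $B_4$ for large $k$. Equation (15) now gives the required sector for $B_4$, and reflection gives one for $B_5$. ∎

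### 4.2 Stronger gravity ($p>1$)

Theorem 1 applies to every $p>1$. The slowdown observed in [15] is much more severe at this end of the range.

**Proposition 1.** *Fix $z$ and $\rho$ with $0<|z|<\rho<1$. For large $p$ the disc $r\le\rho$ contains no equilibrium, and the orbit of $z$ first leaves it after $(1+o(1))\,p\log(\rho/|z|)$ steps.*

*Proof.* On the disc the derivatives of $V$ are bounded, while $|\nabla r^{-p}|\ge p\rho^{-p-1}\to\infty$. So there is no equilibrium.

The matrix $(p+2)ee^T-I$ has eigenvalues $p+1$ and $-1$. Dividing both brackets in (3) by $\lambda$ gives
$$N_p(z)=\frac{p+2}{p+1}\,z+O(\rho^p).$$
Until the orbit leaves the disc, each step therefore increases $\log r$ by $(1+o(1))/p$, uniformly. ∎

## 5 Discussion and conclusions

The results compare with the numerical findings of [15] as follows.

1. The basins of $L_2,\dots,L_5$ are bounded for all $p\ge0.01$, and for all smaller $p$ outside a discrete set.
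2. Exceptions do occur. For infinitely many $p$ the two triangular basins have infinite area.
3. Away from resonance, the areas of $B_2$, $B_4$ and $B_5$ grow like $\log^2(1/p)$, even though these equilibria collapse onto $P_2$.
4. The limiting iteration converges almost everywhere. It is Newton's method for a Chang–Refsdal lens [1, 4] with a centered source and four images.
5. On $\mathcal W$, whose complement is compact, the non-converging fraction of any set of finite positive area tends to zero with $p$. Four basins each keep a positive share of every such set.
6. The iteration count does not grow monotonically as gravity weakens. Its coefficient of $\log_2(1/p)$ oscillates between $0$ and $1/6$, periodically in $\log_2\ell$. For strong gravity, the count is at least linear in $p$ inside the unit disc about $P_2$.

We have not proved almost everywhere convergence for any fixed $p>0$. Theorem 3 does not cover the complement of $\mathcal W$, which contains the limiting basin of $L_3$. We have also not evaluated the constants $d_j^\pm$. A natural next step is to look for an analogue of (8) for $N_0$, which would extend the convergence statement of Theorem 3 to the whole plane.
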